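# Global solutions of nonlinear conformal-degree-preserving Dirac equations in 2+1 space-time

Claude

*Autonomous unpublished manuscript*

**Abstract**: We solve the initial value problem, globally in time, for cylindrically symmetric Dirac equations in 2+1 space-time whose self-interaction grows at the conformal rate. In the sectors of angular momentum ±1/2, every $H^1$ initial spinor, however large, generates a unique global solution. This holds for the four-parameter model of Alhaidari, Al Khawaja and Sabbah under one sign condition. It also holds for Lorentz invariant Soler models with a Lipschitz mass function of conformal growth. For all sectors and parameters, small charge suffices, with no smallness of any other norm. The main tool is a virial inequality weighted by the exponential of the enclosed charge.

## 1. Introduction:

A spinor in 2+1 space-time scales as $\psi\to b\,\psi(bt,b\vec x)$. A self-interaction potential therefore scales like the Dirac operator when it is homogeneous of degree one in $\psi$. The same scaling leaves the charge $\int|\psi|^2d^2x$ unchanged, and the energy has no sign. Thus the conservation laws do not by themselves prevent a wave packet from collapsing to a point.

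Alhaidari, Al Khawaja and Sabbah [1] proposed three- and four-parameter models of this type. They found four stationary solutions for special parameter values, none of which has finite charge in the plane. They did not address whether the models define an evolution for all time.

In 1+1 dimensions the conformal nonlinearity is cubic, and global existence for arbitrary data is known for the Thirring and Gross–Neveu models [2–4]. In 2+1 dimensions it is known for nonlocal Hartree interactions [5]. For the local cubic equation in higher dimensions, there are global results for data that are small in a critical Sobolev norm [6,7] and for classes of large solutions [8,9]. In 3+1 dimensions that equation can blow up [10]. Local decay of small planar solutions was proved in [11] for cubic and higher powers, excluding angular momentum ±1/2. To our knowledge, global existence for all data in an angular momentum sector was not known for a local interaction of conformal growth in more than one space dimension.

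We prove such a result. The plan follows the theory of radial wave maps of Christodoulou and Tahvildar-Zadeh [12] and Struwe [13]: regularity where the conserved quantity is small, followed by exclusion of concentration. The use of charge flux along light rays goes back to Delgado [2]. Our exponential weight is related to the Glimm–Bony interaction functional used in [4]. The new point is that, inserted in the planar virial identity, this weight dominates a conformal self-interaction of any strength.

## 2. The Models:

We write $\psi_\pm=r^{-1/2}e^{i(\kappa\mp\frac12)\theta}\phi_\pm(t,r)$ with $\kappa=\pm\frac12,\pm\frac32,\dots$, and consider

$$i\partial_t\phi=D\phi+N\!\left(\frac{\phi}{\sqrt r}\right)\phi,\qquad D=\begin{pmatrix}0&\partial_r+\frac\kappa r\\-\partial_r+\frac\kappa r&0\end{pmatrix}.\tag{1}$$

Here $N(z)=V+W\sigma_1+U\sigma_2+M\sigma_3$, where $V,W,U,M$ are real continuous functions of $z=(z_+,z_-)\in\mathbb C^2$. The mass is included in $M$. We use the following conditions, in which $\Lambda$ is an arbitrary constant:

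$$|N(z)|\le\Lambda(1+|z|),\tag{2a}$$

$$|N(z)z-N(z')z'|\le\Lambda(1+|z|^2+|z'|^2)\,|z-z'|,\tag{2b}$$

$$\pm W(z)\le\Lambda(1+|z_\pm|)\quad\text{for }\kappa=\pm\tfrac12.\tag{2c}$$

The cylindrical four-parameter model, Eq. (13) of [1], is

$$N=\begin{pmatrix}m+\alpha_+|z_+|+\alpha_-|z_-|&\beta_+|z_+|+\beta_-|z_-|\\ \beta_+|z_+|+\beta_-|z_-|&-m+\alpha_+|z_-|+\alpha_-|z_+|\end{pmatrix}.\tag{3}$$

It always satisfies (2a) and (2b). Condition (2c) means $\beta_-\le0$ for $\kappa=\frac12$, and $\beta_+\ge0$ for $\kappa=-\frac12$.

Let $S=|z_+|^2-|z_-|^2$. The cylindrical three-parameter model, Eq. (10) of [1], is

$$M=m+\alpha_S\sqrt{|S|},\quad V=\alpha_V|z|,\quad W=\alpha_W\sqrt{|2\,\mathrm{Re}\,z_+^*z_-|},\quad U=0.\tag{4}$$

We have inserted absolute values under the roots so that $N$ is Hermitian. This model satisfies (2a). It satisfies (2b) if $\alpha_S=\alpha_W=0$, and (2c) if $\kappa\alpha_W\le0$.

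All three conditions hold for the Lorentz invariant Soler models

$$N=M(S)\sigma_3,\qquad M\text{ Lipschitz on }\mathbb R,\qquad |M(S)|\le \text{const}\,(1+\sqrt{|S|}).\tag{5}$$

An example is $M=(m^4+\alpha^4S^2)^{1/4}$ with $m>0$, in which only the mass breaks conformal invariance.

We denote the norm of $L^2(dr)$ by $\|\cdot\|$. Let $\mathcal H$ be the space of $\phi$ for which $\psi\in H^1(\mathbb R^2)$, with norm $\|\phi\|+\|D\phi\|$. The operator $D$ is self-adjoint on $\mathcal H$. The radial Sobolev inequality applied to $|\psi|$ gives

$$|\phi(r)|\le\text{const}\,\min(1,r^{1/4})\,\|\phi\|_{\mathcal H}.\tag{6}$$

A *solution* on an interval $I$ is a function in $C(I;\mathcal H)\cap C^1(I;L^2)$ that satisfies (1).

We introduce the outgoing and incoming amplitudes $u=(\phi_++i\phi_-)/\sqrt2$ and $v=(\phi_+-i\phi_-)/\sqrt2$. With $L=\partial_t+\partial_r$ and $\underline L=\partial_t-\partial_r$, Eq. (1) becomes

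$$Lu=-i(V-U)u+c^*v,\qquad \underline Lv=-i(V+U)v-cu,\qquad c=\frac\kappa r+W+iM.\tag{7}$$

Set $\rho=|u|^2+|v|^2$ and $j=|u|^2-|v|^2$. Write $2uv^*=s_3+is_1$, so that $s_3=|\phi_+|^2-|\phi_-|^2$ and $s_1=2\,\mathrm{Re}\,\phi_+^*\phi_-$. Then

$$\partial_t\rho+\partial_rj=0,\qquad \partial_tj+\partial_r\rho=2\Big(\frac\kappa r+W\Big)s_3-2Ms_1.\tag{8}$$

The charge $Q=\|\phi\|^2$ is conserved. The enclosed charge $q(t,r)=\int_0^r\rho\,dr'$ obeys

$$\partial_tq=-j,\qquad Lq=2|v|^2,\qquad \underline Lq=-2|u|^2.\tag{9}$$

We call the lines $t-r=\text{const}$ *outgoing rays* and the lines $t+r=\text{const}$ *incoming rays*. We parametrize both by $r$. By (9), $q$ is nondecreasing in $r$ along both.

## 3. Global Solutions:

Assume (2a). We treat two configurations:

1. $\kappa=\pm\frac12$, condition (2c) holds, and the charge is arbitrary.
2. $\kappa$ is arbitrary and $Q\le Q_*$, where $Q_*>0$ depends only on $\kappa$ and $\Lambda$ and is fixed in Section 3.4.

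**Theorem.** *In either configuration:*

*(i) Every solution on a bounded interval $[0,T)$ satisfies $q(t,r)\le Cr$, with $C$ independent of $t$ and $r$.*

*(ii) If (2b) holds, every initial value $\phi_0\in\mathcal H$ generates a unique solution for all $t\in\mathbb R$.*

*In the first configuration, moreover:*

*(iii) If (2a) and (2c) hold without their constant terms, every global solution satisfies, for $0<r_1<r_2$,*

$$\frac1T\int_0^T\!\!\int_{r_1}^{r_2}\rho\,dr\,dt=O\big((\log T)^{-1/2}\big)\qquad(T\to\infty).$$

*In particular, there is then no nonzero solution whose density is stationary or periodic in time.*

Table 1 lists the consequences for the models of Section 2.

The map $\phi(t)\to\phi^*(-t)$ preserves the class of equations, so we take $t\ge0$. The map $(\phi_+,\phi_-)\to(\phi_-,-\phi_+)$ reverses the signs of $\kappa$, $M$ and $W$, so in the first configuration we take $\kappa=\frac12$.

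Constants $C_0$ depend only on $\kappa$, $\Lambda$ and an upper bound for $Q$. Constants $C$ may also depend on the solution and on $T$, but they are uniform on $[0,T)$. Condition (2b) is used only in Sections 3.1 and 3.7.

### 3.1 Local solutions

The Hankel transform expands a free solution $\chi=e^{-itD}\chi_0$ in the modes

$$e^{-i\omega t}\sqrt{|\omega|r/2}\,\big(J_{\kappa-1/2}(\omega r),\,J_{\kappa+1/2}(\omega r)\big),\qquad\omega\in\mathbb R.$$

These are uniformly bounded. Plancherel's theorem in $t$ therefore gives $\sup_r\int|\chi|^2dt\le C_0\|\chi_0\|^2$.

Fix $0<a<a'<\frac12$, and put $w=1+r^{-a}$ and $p=2a'/a>2$. The last bound controls $r^{-a'}\chi$ in $L^2([0,1];L^2)$. By Hölder's inequality and charge conservation, it also controls $w\chi$ in $L^p([0,1];L^2)$. On a time interval of length $\tau\le1$, define

$$\|\chi\|_Y=\|\chi\|_{L^\infty L^2}+\|w\chi\|_{L^pL^2}.$$

The Christ–Kiselev lemma [14] states that an integral operator bounded from $L^{p'}_t$ to $L^p_t$, with $p'<p$, remains bounded when restricted to earlier times. Together with duality, it shows that solutions of $i\partial_t\chi=D\chi+G$ satisfy $\|\chi\|_Y\le C_a(\|\chi_0\|+\|G/w\|_{L^{p'}L^2})$. Hence

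$$|G|\le b\,w^2|\chi_1|\quad\Longrightarrow\quad\|\chi\|_Y\le C_a\|\chi_0\|+C_a\,b\,\tau^{1-2/p}\|\chi_1\|_Y.\tag{10}$$

Assume (2b) and take $a=\frac14$. Consider the functions with $\phi(0)=\phi_0$, $\|\partial_t\phi\|_Y\le A_1$ and $\sup_t\|\phi\|_{\mathcal H}\le A$. This set is complete in the $Y$ metric. On it, (6) gives $1+|\phi|^2/r\le\text{const}\,(1+A^2)w^2$. Thus (10) applies both to differences and to time derivatives of the Duhamel iterates.

The equation bounds $D$ of an iterate by its time derivative and by $\|N\phi\|\le C_0(\|\psi\|_{L^2}+\|\psi\|_{L^4}^2)$. Ladyzhenskaya's inequality gives $\|\psi(t)-\psi(0)\|^2_{L^4}\le\text{const}\,\tau A_1A$. Choosing $A_1$, then $A$, then $\tau$, we obtain a contraction of the set into itself. Continuity in $\mathcal H$ follows from the equation, and uniqueness follows from (10).

The time $\tau$ depends only on a bound for $\|\phi_0\|_{\mathcal H}$. For (ii), it therefore suffices to bound $\|\phi(t)\|_{\mathcal H}$ on any bounded interval of existence $[0,T)$.

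### 3.2 Estimates along incoming rays

Along an incoming ray, (7) and (9) give $\big|\frac{d}{dr}|v|\big|\le|c||u|$ and $\int|u|^2dr\le Q$. For $r\ge1$ we have $|c|\le C_0(1+|u|+|v|)$. Gronwall's inequality, starting from $t=0$, gives $|v|\le C$ there.

For $r\le1$ we have $|c|\le C_0/r+\Lambda(|u|+|v|)/\sqrt r$. Follow a ray backward in time from radius $r_1$ until it reaches a given radius $R\le1$ or the line $t=0$. Let $R'$ be the final radius, and let $\Phi=\int|u|^2dr$ over this segment. For $r<s$,

$$\Lambda\int_r^s\frac{|u|}{\sqrt{r'}}\,dr'\le\Lambda\sqrt{Q\log(s/r)}\le\Lambda^2Q+\tfrac14\log(s/r).$$

Gronwall's inequality now yields

$$\sqrt r\,|v(r)|\le C_0\Big(\frac r{R'}\Big)^{1/4}\sqrt{R'}\,|v(R')|+C_0\int_r^{R'}\Big(\frac rs\Big)^{1/4}\big(\sqrt s\,|u|+s|u|^2\big)\frac{ds}s.$$

The integral is a convolution for the measure $ds/s$. The function $\sqrt s\,|u|$ has $L^2$ norm $\sqrt\Phi$, and $s|u|^2$ has $L^1$ norm $\Phi\le\sqrt{Q\Phi}$. By Young's inequality, the integral is at most $C_0\sqrt\Phi$ in both $L^\infty$ and $L^2(dr/r)$.

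If $R'<R$ or $R=1$, then $|v(R')|\le C$, and the first term is at most $C(r/R)^{1/4}$. The case $R=1$ shows that $r|v|^2\le C$ for all $r\le1$. Hence the same bound on the first term holds for every $R$. For $r_1\le r_2\le R\le1$ we conclude that

$$r_1|v(r_1)|^2+\int_{r_1}^{r_2}|v|^2dr\le C_0\Phi+C\sqrt{r_2/R}.\tag{11}$$

All ray integrals are restricted to $0\le t<T$. In particular,

$$\int|\phi|^2dr\le C\quad\text{on every incoming ray}.\tag{12}$$

### 3.3 The incoming part of the retarded solution

Consider the system $Lu-\frac\kappa rv=F_u$, $\underline Lv+\frac\kappa ru=F_v$, with zero data and a bounded continuous source $F$. Given $(t,r)$ and $y\ge0$, let $\Gamma_y$ be the part of the incoming ray $t'+r'=t+r-y$ with $0\le t'\le t$. We claim that

$$|v(t,r)|\le C_0\sup_{y\ge0}\int_{\Gamma_y}\sqrt{\frac{r'}{y+2r'}}\;|F|\,dr'.\tag{13}$$

First let $F$ be smooth and compactly supported in $r>0$. Direct substitution shows that

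$$v=\Big(L-\frac\kappa r\Big)a_++\Big(L+\frac\kappa r\Big)a_-,\qquad u=\Big(\underline L+\frac\kappa r\Big)a_+-\Big(\underline L-\frac\kappa r\Big)a_-,$$

where $a_\pm$ are the regular retarded solutions of

$$\big[\partial_t^2-\partial_r^2+\kappa(\kappa\mp1)/r^2\big]a_\pm=\tfrac12(F_v\pm F_u).$$

These are the angular modes $n=|\kappa\mp\frac12|$ of the planar wave equation. With $\tau=t-t'$ and $\xi=(r^2+r'^2-\tau^2)/2rr'$, Poisson's formula gives

$$a_\pm=\frac14\iint_{\tau\ge|r-r'|}\mathcal R_n(\xi)\,(F_v\pm F_u)\,dt'dr',\qquad \mathcal R_n(\xi)=\frac{\sqrt2}\pi\int\frac{\cos n\vartheta\,d\vartheta}{\sqrt{\cos\vartheta-\xi}}.$$

The last integral runs over those $\vartheta\in[0,\pi]$ with $\cos\vartheta>\xi$.

In terms of Legendre functions [15], $\mathcal R_n=\mathsf P_{n-1/2}(\xi)$ for $-1<\xi\le1$, and $\mathcal R_n=\frac2\pi(-1)^n\mathsf Q_{n-1/2}(-\xi)$ for $\xi<-1$. Thus $\mathcal R_n$ is smooth up to $\xi=1$, where it equals 1. On each side of $\xi=-1$ it has a logarithmic singularity, with $(1+\xi)\mathcal R_n'$ bounded.

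As $\xi\to-\infty$, expansion of the integrand gives $\mathcal R_n=\text{const}\,|\xi|^{-n-1/2}(1+O(1/|\xi|))$, and this expansion may be differentiated. With $Z=|1+\xi|$, we obtain for all $\xi\le1$

$$|(1+\xi)\mathcal R_n'|\le\frac{C_0}{\sqrt Z},\qquad|(1+\xi)\mathcal R_n'\pm\kappa\mathcal R_n|\le\frac{C_0}{\sqrt Z\,(1+Z)}.\tag{14}$$

For $n=0$ the second bound uses a cancellation. In that case $\pm\kappa=\frac12$, and the two terms of order $|\xi|^{-1/2}$ cancel.

Put $y=\tau+r-r'$ and $\eta=y/r$. Then

$$1+\xi=\frac{(r+r'-\tau)(r+r'+\tau)}{2rr'}=(2-\eta)\frac{y+2r'}{2r'},\qquad L\xi=(1+\xi)\Big(\frac2{y+2r'}-\frac1r\Big).$$

Neither the singular line $\tau=r+r'$ nor the boundary $\tau=r-r'$ moves when $(t,r)$ is displaced along $L$. The boundary $y=0$ does move, and it contributes $\int_{\Gamma_0}F_v\,dr'$ to $v$. The remaining contributions have, up to a constant factor, the kernels

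$$\mathcal K_\pm=\frac{2(1+\xi)\mathcal R_n'}{y+2r'}-\frac{(1+\xi)\mathcal R_n'\pm\kappa\mathcal R_n}r.$$

In the region of integration, $y+2r'\ge\max(2r,y)$ and $Z\ge|2-\eta|$. Hence (14) gives

$$|\mathcal K_\pm|\le\frac{C_0}{r(1+\eta)\sqrt{|2-\eta|}}\sqrt{\frac{r'}{y+2r'}}.$$

Since $dt'dr'=r\,d\eta\,dr'$ and the function of $\eta$ is integrable, (13) follows.

For general $F$, bounded pointwise approximation and dominated convergence give the same representation for almost every $r$. This suffices, because the solutions of (1) are continuous.

### 3.4 The concentration radius

For $\varepsilon>0$ define

$$\lambda(t)=\sup\{r\le1:\ q(t,r)\le\varepsilon\}>0.$$

Since $|\partial_tq|\le\partial_rq$, we have $|\lambda(t)-\lambda(t')|\le|t-t'|$. We show that $\varepsilon$ can be chosen, depending only on $\kappa$, $\Lambda$ and a bound for $Q$, so that

$$|v(t,r)|^2\le\frac C{\lambda(t)},\qquad q(t,r)\le\frac{Cr}{\lambda(t)}.\tag{15}$$

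Fix $T'<T$. Let $X$ be the larger of $\sup|\phi_0|$ and $\sup_{t\le T',\,r>0}\sqrt{\lambda(t)}\,|v|$. It is finite by (6). Integrating $Lq=2|v|^2$ from the axis or from $t=0$ gives

$$q(t,r)\le5X^2r/\lambda(t)\qquad\text{for }r\le\lambda(t)/2,\ t\le T'.\tag{16}$$

Now fix $(t,r)$ with $t\le T'$, and write $\lambda=\lambda(t)$. The free evolution of $\phi_0$ is bounded by (6). The source $F=-iN\phi$ satisfies $|F|\le\Lambda(|\phi|+|\phi|^2/\sqrt r)$, so it is bounded for $t\le T'$. By (12) and (13),

$$|v(t,r)|\le C+C_0\sup_{y\ge0}\int_{\Gamma_y}\frac{|\phi|^2\,dr'}{\sqrt{y+2r'}}.\tag{17}$$

If $y\ge\lambda/8$, the integral is at most $C/\sqrt\lambda$ by (12).

Suppose $y<\lambda/8$. For $s\le\lambda/8$, let $\nu(s)$ be the integral of $|\phi|^2$ over $\Gamma_y\cap\{r'\le s\}$. On this part of the ray $t-t'\le\lambda/4$, so $\lambda(t')\ge3\lambda/4$ and $q\le\varepsilon$.

Equations (9) and (16) and the definition of $X$ give $\nu(s)\le C_0X^2s/\lambda$. Equations (9) and (11), with $R=\lambda/8$, give $\nu(s)\le C_0\varepsilon+C\sqrt{s/\lambda}$. Choose $\gamma\le\frac18$, independent of $T'$, with $C\sqrt\gamma\le\varepsilon$. Then

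$$\nu(s)\le C_0\min(\varepsilon,\,X^2s/\lambda)\qquad\text{for }s\le\gamma\lambda.$$

Integration by parts gives

$$\int_0^{\gamma\lambda}\frac{d\nu(s)}{\sqrt s}\le\frac C{\sqrt\lambda}+C_0\int_0^\infty\min\Big(\varepsilon,\frac{X^2s}\lambda\Big)\frac{ds}{s^{3/2}}\le\frac{C+C_0\sqrt\varepsilon\,X}{\sqrt\lambda}.$$

The part $r'\ge\gamma\lambda$ contributes at most $C/\sqrt\lambda$, again by (12).

Thus (17) implies $X\le C+C_0\sqrt\varepsilon\,X$, where $C$ may depend on $\varepsilon$ but $C_0$ does not. We fix $\varepsilon$ with $C_0\sqrt\varepsilon\le\frac12$ and obtain $X\le C$, uniformly in $T'$. Together with (16) and $q\le Q$, this proves (15).

Let $Q_*$ be the smaller of 1 and the value of $\varepsilon$ belonging to the bound $Q\le1$. In the second configuration $\lambda\equiv1$, and (i) follows. For the first configuration we must show that $\inf\lambda>0$.

### 3.5 The weighted virial inequality

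Let $\kappa=\frac12$, $E=e^{Kq}$ and $\Sigma^2=\rho^2-j^2=s_1^2+s_3^2$. Equations (8) and (9), with $\rho+s_3=2|\phi_+|^2$, give

$$\partial_t(rEj)+\partial_r(rE\rho)=E\big[\,2|\phi_+|^2+2r(Ws_3-Ms_1)+Kr\Sigma^2\,\big].\tag{18}$$

We first note that

$$\sqrt\rho\,|s_1|\le4|\phi_+|\Sigma.$$

If $|\phi_-|\le2|\phi_+|$, this follows from $\rho\le5|\phi_+|^2$. Otherwise $\rho\le\frac53|s_3|$, and we use $|s_1|\le2|\phi_+|\sqrt\rho$.

Next,

$$Ws_3\ge-\Lambda\big(1+\sqrt{2/r}\,|\phi_+|\big)|s_3|.$$

For $s_3<0$ this follows from (2c). For $s_3\ge0$ it follows from (2a), because then $\rho\le2|\phi_+|^2$.

Since $|M|\le\Lambda(1+\sqrt{\rho/r})$, these two inequalities give

$$2r(Ws_3-Ms_1)\ge-4\Lambda r\rho-12\Lambda\sqrt r\,|\phi_+|\Sigma\ge-4\Lambda r\rho-|\phi_+|^2-36\Lambda^2r\Sigma^2.$$

With $K=36\Lambda^2+1$, we arrive at

$$\partial_t(rEj)+\partial_r(rE\rho)\ge P-4\Lambda e^{KQ}r\rho,\qquad P=|\phi_+|^2+r\Sigma^2.\tag{19}$$

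No smallness has been used. The density $P$ controls the charge in an annulus, because $\rho=2|\phi_+|^2-s_3$ implies

$$\int_{r_1}^{r_2}\rho\,dr\le2\int_{r_1}^{r_2}P\,dr+\Big(\log\frac{r_2}{r_1}\int_{r_1}^{r_2}P\,dr\Big)^{1/2}.\tag{20}$$

Under the hypothesis of (iii), the term $4\Lambda e^{KQ}r\rho$ is absent from (19). Multiply by a cutoff that equals 1 for $r\le T^{1/4}$, vanishes for $r\ge T^{1/2}$, and is linear in $\log r$ in between. Integration gives

$$\int_0^T\!\!\int_0^{T^{1/4}}P\,dr\,dt\le Qe^{KQ}\Big(2\sqrt T+\frac{4T}{\log T}\Big).$$

With (20) and the Cauchy–Schwarz inequality in $t$, this proves (iii).

### 3.6 Absence of concentration

Suppose that $\inf_{[0,T)}\lambda=0$. The Lipschitz bound on $\lambda$ then gives $\lambda(t)\le T-t$, so $q(t,\lambda(t))=\varepsilon$ for $t$ near $T$. By (15), there is a fixed $\gamma'\in(0,1)$ with $q(t,\gamma'\lambda(t))\le\varepsilon/2$. Applying (20) between these two radii, we find $c_*>0$ such that

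$$\int_0^{T-t}P\,dr\ge c_*\qquad\text{for all }t\text{ near }T.\tag{21}$$

We next show that little charge lies near the backward light cone of $(T,0)$. The function $e(d)=q(T-d,d)$ is nondecreasing, so it has a limit $e(0^+)$. For small $d$ and $0<\mu\le1$, consider the points $x_\mu=(T-2d+\mu d,\ \mu d)$ of the outgoing ray that ends at $(T-d,d)$. Put

$$\Delta(\mu)=e(d)-q(x_\mu)=2d\int_\mu^1|v(x_{\mu'})|^2d\mu'.$$

Apply (11) on the incoming ray through $x_\mu$, with $R=\sqrt d$. The outer end of this segment is joined by an outgoing ray to a point of the cone with radius at most $R+d$. Hence (9) gives

$$2\Phi\le e(\sqrt d+d)-e(d)+\Delta(\mu).$$

It follows that $\mu d\,|v(x_\mu)|^2\le C_0\Delta(\mu)+o(1)$ as $d\to0$, uniformly in $\mu$. Therefore

$$\Delta(\mu)\le\int_\mu^1\big(2C_0\Delta(\mu')+o(1)\big)\frac{d\mu'}{\mu'}.$$

By Gronwall's inequality, $\Delta(\mu)\to0$ as $d\to0$, for each fixed $\mu>0$.

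The left side of (19) equals $L(rE|u|^2)-\underline L(rE|v|^2)$. Integrate it over the triangle with vertices $(T-2d,0)$, $(T-d,d)$ and $(T,0)$. We first truncate the triangle at $t=t_1<T$. The resulting top boundary term is $O(T-t_1)$ and vanishes as $t_1\to T$.

The axis contributes nothing. The incoming and outgoing sides contribute, respectively,

$$\int2rE|u|^2dr\le d\,e^{KQ}\big[e(d)-e(0^+)\big],\qquad\int2rE|v|^2dr\le d\,e^{KQ}\big[\mu Q+\Delta(\mu)\big].$$

By (21), the integral of $P$ over the triangle is at least $c_*d$. Thus

$$c_*\le e^{KQ}\big[e(d)-e(0^+)+\mu Q+\Delta(\mu)+8\Lambda Qd\big].$$

Letting $d\to0$ and then $\mu\to0$ gives a contradiction. So $\inf\lambda>0$, and (15) proves (i).

### 3.7 Continuation of the solution

Assume (2b). In both configurations we now have $|v|\le C$ and $q\le Cr$ on $[0,T)$. Hence $\int_{r\le s}|\phi|^2dr\le Cs$ on every incoming ray. For $R\le1$, dyadic summation along such a ray gives

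$$\int_{r\le2R}|F|\,dr\le C\sqrt R,\qquad\int_{r\ge R}\Big(1+\frac{|\phi|^2}r\Big)dr\le C+C\log\frac1R.\tag{22}$$

It remains to control $u$. Fix $T'<T$, and put $B=2+\sup_{t\le T'}|\phi|$ and $\Theta=B/R$. Below, $k\ge1$ denotes an exponent that may be enlarged but is independent of $T'$ and $R$.

*A derivative bound away from the axis.* For $r\ge R$, conditions (2a) and (2b) give, almost everywhere,

$$|F|+|Lu|\le C\Theta|\phi|,\qquad|LF|\le C\Big(1+\frac{|\phi|^2}r\Big)|Lv|+C\Theta^3|\phi|.$$

The second bound also holds for $\underline L(Lv)=L(F_v-\kappa u/r)$. This function is locally square integrable, so we may apply Gronwall's inequality on almost every incoming ray. By (22),

$$|Lv(t,r)|\le CR^{-C}\Big[|Lv(0,r+t)|+\Theta^3\int_0^t|\phi(t',r+t-t')|\,dt'\Big].$$

Since $\|Lv(0)\|_{L^2(r>R)}\le C\Theta$, both $Lv$ and $LF$ are bounded by $C\Theta^k$ in $L^2(r>R)$.

*Decay of $v$ at the axis.* Let $\zeta(r)$ be a smooth cutoff that vanishes for $r\le R$, equals 1 for $r\ge2R$, and has $|\zeta'|\le2/R$. In the components $(u,v)$, write

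$$\phi=\phi_{\rm near}+(u_1,0)+\tilde\phi.$$

Here $\phi_{\rm near}$ is the retarded solution with source $(1-\zeta)F$. By (13) and (22), $|v_{\rm near}|\le C\sqrt R$. The function $u_1$ solves $Lu_1=\zeta F_u$ and vanishes for $t=0$ and for $r\le R$.

The remainder $\tilde\phi$ has initial value $\phi_0$ and source $(0,G)$, where $G=\zeta F_v-\kappa u_1/r$. This source is supported in $r\ge R$ and satisfies $\|G\|+\|G/r\|+\|LG\|\le C\Theta^k$.

For $\mathcal A=-iD$ we have $(\partial_t+\mathcal A)(0,G)=(\kappa G/r,\,LG)$. Integration by parts in time, carried out in the dual of $\mathcal H$, gives

$$2\mathcal A\int_0^te^{(t-s)\mathcal A}(0,G)\,ds=\int_0^te^{(t-s)\mathcal A}\Big(\frac{\kappa G}r,LG\Big)ds-(0,G(t))+e^{t\mathcal A}(0,G(0)).$$

Hence $\|\tilde\phi\|_{\mathcal H}\le C\Theta^k$. By (6),

$$|v|\le C\sqrt R+C(B/R)^kr^{1/4}.$$

For $r\le1$ we choose $R=r^{1/(8k)}$. With $\delta=1/(16k)$, we obtain

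$$|v|\le C\min(1,\,B^kr^\delta).\tag{23}$$

*The bound on $u$.* By (7) and $|v|\le C$,

$$\big|L|u|\big|\le C(1+1/r)|v|+C|u|/\sqrt r.$$

An outgoing ray starts either on the axis, where $u=0$, or at $t=0$, where (6) applies. Gronwall's inequality and (23) give

$$B\le C+C\int_0^1\min(1,B^kr^\delta)\frac{dr}r\le C+C\log B.$$

So $B\le C$, uniformly in $T'$. Repeating the integration with this bound gives $|\phi|\le C\min(1,r^\delta)$ on $[0,T)$.

*The bound in $\mathcal H$.* We now have $1+|\phi|^2/r\le Cw^2$ with $a=\frac12-\delta$. Apply (10) to $\phi(t+h)-\phi(t)$ on finitely many short intervals covering $[0,T)$. Dividing by $h$ and letting $h\to0$ gives $\|\partial_t\phi\|\le C$.

The pointwise bound on $\phi$ and charge conservation also give $\|F\|\le C$. Equation (1) then yields $\|D\phi\|\le C$. By Section 3.1 the solution continues past $T$, which proves (ii). ∎

## 4. Conclusion:

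We showed that, at angular momentum ±1/2, a Hermitian self-interaction of conformal growth obeying (2c) cannot concentrate charge in finite time. If it also obeys the Lipschitz condition (2b), the evolution exists for all time and all $H^1$ data. This covers the four-parameter model of [1] under one sign condition, its purely electrostatic three-parameter model, and the Soler models (5). For the massless conformal models in these sectors satisfying (2c), the charge leaves every annulus on average, so there are no standing waves in $\mathcal H$ of any size.

Several questions remain open. We do not treat data without cylindrical symmetry. For $|\kappa|\ge\frac32$, or when (2c) fails, our virial argument loses its positivity and we obtain global solutions only for small charge. For the square-root couplings $\alpha_S$ and $\alpha_W$, which are not Lipschitz, parts (i) and (iii) apply to any solution under their stated hypotheses, but we claim neither existence nor uniqueness.

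## References

[1] A. D. Alhaidari, U. Al Khawaja and Y. H. Sabbah, "*Nonlinear conformal-degree-preserving Dirac equations in 2+1 space-time*", arXiv:1807.01177

[2] V. Delgado, "*Global solutions of the Cauchy problem for the (classical) coupled Maxwell–Dirac and other nonlinear Dirac equations in one space dimension*", Proc. Amer. Math. Soc. **69**, 289 (1978)

[3] T. Candy, "*Global existence for an $L^2$ critical nonlinear Dirac equation in one dimension*", arXiv:1110.6306

[4] Y. Zhang and Q. Zhao, "*Global solution to nonlinear Dirac equation for Gross–Neveu model in 1+1 dimensions*", arXiv:1407.4221

[5] V. Georgiev and B. Shakarov, "*Global $H^s$, $s>0$ large data solutions of 2D Dirac equation with Hartree type interaction*", arXiv:2005.06853

[6] I. Bejenaru and S. Herr, "*The cubic Dirac equation: small initial data in $H^{1/2}(\mathbb R^2)$*", arXiv:1501.06874

[7] N. Bournaveas and T. Candy, "*Global well-posedness for the massless cubic Dirac equation*", Int. Math. Res. Not. **2016**, 6735 (2016)

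[8] S. Dong, K. Li and J. Zhao, "*Cubic Dirac equations with a class of large data*", arXiv:2312.07880

[9] T. Candy, S. Herr and K. Nakanishi, "*Global existence and scattering of large solutions of the cubic Dirac equation*", arXiv:2611.27672

[10] S. Dong and J. Zhao, "*Blow-up for a 3D cubic Dirac equation*", arXiv:2612.24499

[11] S. Herr, C. Maulén and C. Muñoz, "*Decay of solutions of nonlinear Dirac equations: the 2D case*", arXiv:2602.00599

[12] D. Christodoulou and A. S. Tahvildar-Zadeh, "*On the regularity of spherically symmetric wave maps*", Comm. Pure Appl. Math. **46**, 1041 (1993)

[13] M. Struwe, "*Radially symmetric wave maps from (1+2)-dimensional Minkowski space to general targets*", Calc. Var. **16**, 431 (2003)

[14] M. Christ and A. Kiselev, "*Maximal functions associated to filtrations*", J. Funct. Anal. **179**, 409 (2001)

[15] F. W. J. Olver et al. (eds.), *NIST Handbook of Mathematical Functions* (Cambridge University Press, 2010), Chapter 14

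## Table Caption:

**Table 1**: Consequences of the Theorem for the models of Section 2. Parameters that are not listed, including the mass, are arbitrary.

**Table 1**

| Model | Sector | Parameters | Charge | Result |
|---|---|---|---|---|
| Eq. (3) | $\kappa=\frac12$ | $\beta_-\le0$ | any | unique global solution |
| Eq. (3) | $\kappa=-\frac12$ | $\beta_+\ge0$ | any | unique global solution |
| Eq. (4) | $\kappa=\pm\frac12$ | $\alpha_S=\alpha_W=0$ | any | unique global solution |
| Eq. (5) | $\kappa=\pm\frac12$ | all | any | unique global solution |
| Eqs. (3), (5) | any $\kappa$ | all | $Q\le Q_*$ | unique global solution |
| Eq. (4) | $\kappa=\pm\frac12$ | $\kappa\alpha_W\le0$ | any | no charge concentration in finite time |
| Eq. (4) | any $\kappa$ | all | $Q\le Q_*$ | no charge concentration in finite time |
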